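\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\h}{\mathcal H}
\newcommand{\g}{\mathcal G}
\newcommand{\f}{\boldsymbol}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Rf}{\mathsf R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prox}{Prox}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\title{The smoothed complexity of Douglas--Rachford type primal-dual methods for monotone inclusions}
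\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We determine the smoothed complexity of Douglas--Rachford splitting and of primal-dual methods derived from it. The maximally monotone operators and the linear operators are arbitrary. Only the constant vectors of the inclusion are perturbed, by Gaussian noise of standard deviation $\sigma$ per coordinate. In dimension $d$, counting the instances with a primal-dual solution of norm at most $R\ge\sigma\sqrt d$, the expected number of iterations needed to reach residual $\varepsilon$ is $O(dR^2\sigma^{-2}\log(R/\varepsilon))$. Outside an event of probability $\delta$, the iterates converge globally and linearly with rate $1-\Omega(\delta\sigma^2/(dR^2))$. The Chambolle--Pock method attains both bounds asymptotically on a family of linear programs, up to absolute constants. A restarted variant needs $O(\sqrt d\,R\sigma^{-1}\log(R/\varepsilon))$ iterations in expectation. No strong monotonicity, smoothness, polyhedrality or error bound is assumed. In particular, the results cover semidefinite programs with arbitrary constraint matrices.

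\section{Introduction and preliminaries}

Many nonsmooth convex problems in imaging, location theory and conic programming are solved by splitting their optimality conditions into monotone operators with simple resolvents. Bo\c t and Hendrich \cite{BH} showed that the Douglas--Rachford method \cite{LM}, run in a suitable metric, fully decomposes inclusions built from sums, linear compositions and parallel sums. They proved convergence without a rate, while their experiments reach high accuracy very quickly. This gap is typical of the subject. The general theory gives a residual of order $n^{-1/2}$ after $n$ steps and no rate for the iterates \cite{DY}. Linear rates are known under strong monotonicity and regularity assumptions or under error bounds \cite{LM,LFP,AHLL}. But linear error bounds can fail for semidefinite programs \cite{Sturm}, and their constants can be exponentially large for linear programs.

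In this article we prove that linear convergence at a polynomial rate is the typical behaviour of these methods on \emph{every} finite-dimensional monotone inclusion. We use the model of smoothed analysis \cite{ST}. An adversary chooses all operators, Gaussian noise of level $\sigma$ is added to the constant vectors of the problem, and the algorithm has to solve the perturbed problem to an accuracy $\varepsilon$ that may be arbitrarily small compared with $\sigma$. Such a perturbation adds no curvature: a linear program remains a linear program with the same matrix. The complexity is governed by the single number
\begin{equation}\label{kappa}
\kappa=\frac{R\sqrt d}{\sigma},
\end{equation}
where $d$ is the dimension and $R$ bounds the norm of a solution. Our main results are the following.
\begin{enumerate}
\item The Douglas--Rachford method, both methods of \cite{BH} and the Chambolle--Pock method \cite{CP} need $O(\kappa^2\log(R/\varepsilon))$ iterations in expectation. Except with probability $\delta$, they halve the distance to the solution every $O(\kappa^2/\delta)$ steps, from the first step on (Theorems \ref{thmKM}, \ref{thmPD} and \ref{thmMin}).
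\item These orders cannot be improved, even for the Chambolle--Pock method on linear programs (Theorem \ref{thmLow}).
\item With anchoring and restarts, $\kappa^2$ is replaced by $\kappa$ (Theorem \ref{thmH}).
\item Except with probability $\delta$, every perturbed monotone inclusion satisfies a linear error bound with constant $O(\kappa/\delta)$. This order is also optimal (Theorem \ref{thmEB}).
\end{enumerate}

The error bound alone does not give (i). Inserted into the usual argument, it yields the halving time $\kappa^2/\delta^2$, which is not integrable in $\delta$. We use instead that a slow orbit must either drift or turn. In the first case the set of approximate solutions is long, and in the second case it has a large area. A volume estimate for monotone operators shows that both are unlikely.

The closest earlier work is of two kinds. Qualitatively, Mignot \cite{Mignot} proved that maximally monotone operators are differentiable almost everywhere, and Rockafellar \cite{Roc76,Roc23} showed that linear convergence of the proximal point method is generic; see \cite{DIL} for semialgebraic problems. These statements are asymptotic and bound neither the rate nor the time at which it sets in. Quantitative results concern polyhedral problems with a random matrix. Smoothed bounds are known for the perceptron method \cite{BD} and for condition numbers of linear programs \cite{DST}. Anagnostides and Sandholm \cite{AS} proved high-probability polynomial bounds for gradient methods on matrix games with a perturbed payoff matrix. Xiong \cite{Xiong} proved such bounds for the restarted Chambolle--Pock method on linear programs with a random constraint matrix. To our knowledge, no polynomial smoothed bound was known for splitting methods on general convex or monotone problems.

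The article is organized as follows. We close this section with notation and the classical results that we use. Section \ref{secAlg} contains the volume estimate and the complexity theorems. Section \ref{secMin} specializes them to convex minimization, and Section \ref{secEx} contains the lower bound and two applications.

All spaces are finite-dimensional real Hilbert spaces. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We write $\Ball(x,\rho)$ for a closed ball, $\iota_K$ for the convex indicator function of a set $K$, and $\Gamma(\h)$ for the proper, convex and lower semicontinuous functions on $\h$. For a compact set $E$ and $j\in\{1,2\}$ put
\[
\omega_j(E)=\sup\{\vol_j(P_{\mathcal U}E):\ \mathcal U\text{ is a linear subspace of dimension }j\},
\]
where $P_{\mathcal U}$ is the orthogonal projection, $\vol_j$ is Lebesgue measure on $\mathcal U$, and $\sup\varnothing=0$.

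For monotone operators we follow \cite{BC}. The parallel sum is $B\,\square\,D=(B^{-1}+D^{-1})^{-1}$. If $M$ is maximally monotone, its resolvent $J_M=(\id+M)^{-1}$ is everywhere defined and firmly nonexpansive, and $\Rf_M=2J_M-\id$ is nonexpansive. If $0\in M\bar x$, $t>0$ and $y=J_{tM}x$, then
\begin{equation}\label{res}
\frac{x-y}{t}\in My,\qquad \|y-\bar x\|^2+\|x-y\|^2\le\|x-\bar x\|^2,\qquad \|x-y\|\le t\dist(0,Mx).
\end{equation}
For vectors $a,b$ and $M'=M(\cdot+a)-b$ one has
\begin{equation}\label{shift}
\Rf_{M'}x=\Rf_M(x+a+b)+b-a.
\end{equation}
The sum of $M$ and the normal cone of a ball is maximally monotone if $\dom M$ meets the interior of the ball. A maximally monotone operator with bounded domain is surjective. If $T$ is nonexpansive, then $G=\id-T$ is maximally monotone and
\begin{equation}\label{coco}
2\ip{Gx-Gy}{x-y}\ge\|Gx-Gy\|^2.
\end{equation}

Finally, we need Hopf's maximal ergodic inequality \cite[Section 1.6]{Krengel}. Let $\gamma$ be a probability measure and let $\mathcal P$ be a positive linear operator that is a contraction on both $L^1(\gamma)$ and $L^\infty(\gamma)$. Then for $0\le h\in L^1(\gamma)$ and $\beta>0$,
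\begin{equation}\label{hopf}
\gamma\Big\{\sup_{n\ge1}\frac1n\sum_{i=0}^{n-1}\mathcal P^ih>\beta\Big\}\le\frac1\beta\int h\,d\gamma.
\end{equation}

\section{Algorithms and convergence results}\label{secAlg}

We study the following perturbed form of the primal-dual inclusion of \cite{BH}.

\begin{problem}\label{p1}
Let $A$ be maximally monotone on $\h$. For $i=1,\dots,m$, let $B_i,D_i$ be maximally monotone on $\g_i$ and let $L_i:\h\to\g_i$ be linear. Let $z\in\h$ and $r_i,q_i\in\g_i$ be independent Gaussian vectors with arbitrary means and covariance $\sigma^2\id$. Solve
\[
z\in A\bar x+\sum_{i=1}^mL_i^*\big(B_i\,\square\,(D_i-q_i)\big)(L_i\bar x-r_i)
\]
together with its dual. That is, find $(\bar x,\bar y_1,\dots,\bar y_m,\bar v_1,\dots,\bar v_m)$ such that
\begin{equation}\label{KT}
z-\sum_{i=1}^mL_i^*\bar v_i\in A\bar x,\qquad \bar v_i+q_i\in D_i\bar y_i,\qquad L_i\bar x-\bar y_i-r_i\in B_i^{-1}\bar v_i\quad(i=1,\dots,m).
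\end{equation}
\end{problem}

If the $i$th parallel sum is absent, meaning $D_i=\partial\iota_{\{0\}}$, then $q_i$ has no effect. We shall reduce the analysis of the algorithms for Problem \ref{p1} to the following fixed point problem.

\begin{problem}\label{p2}
Let $T$ be a nonexpansive self-map of a $d$-dimensional space $\X$, let $\xi$ be a standard Gaussian vector in $\X$ and let $\sigma>0$. Find a fixed point of $T_\xi=T+\sigma\xi$.

We fix $R>0$ such that the number $\kappa$ in \eqref{kappa} is at least $1$. The starting point $x_0$ is a measurable function of $\xi$ satisfying
\begin{equation}\label{start}
\|x_0-x^\circ\|\le R\|\xi\|/\sqrt d
\end{equation}
for some deterministic $x^\circ$; a constant $x_0$ is allowed. By $\Omega_R$ we denote the event that $T_\xi$ has a fixed point $\bar x$ with $\|x_0-\bar x\|\le R$. For a sequence of iterates we put
\[
N_\varepsilon=\min\{n\ge0:\ \|x_n-T_\xi x_n\|\le\varepsilon\}.
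\]
\end{problem}

\begin{example}\label{exDR}
Let $A,B$ be maximally monotone on $\X$ and let $\xi_1,\xi_2$ be independent standard Gaussian vectors. The Douglas--Rachford method for $\sigma\xi_1\in Ax+B(x-\sigma\xi_2)$ is the relaxed iteration of $\Rf_{B(\cdot-\sigma\xi_2)}\Rf_{A-\sigma\xi_1}$. By \eqref{shift}, in the variable $y=x+\sigma\xi_1$ this map becomes
\[
y\mapsto \Rf_B(\Rf_Ay+\eta)+\sqrt2\,\sigma\xi,\qquad \eta=\sigma(\xi_1-\xi_2),\quad \xi=(\xi_1+\xi_2)/\sqrt2 .
\]
The vectors $\eta$ and $\xi$ are independent, and a deterministic starting point $x_0$ becomes $y_0=x_0+\eta/2+\sigma\xi/\sqrt2$. Conditionally on $\eta$, this is Problem \ref{p2} with parameters $(\sqrt2R,\sqrt2\sigma)$, for any $R\ge\sigma\sqrt d$. So Theorems \ref{thmKM} and \ref{thmH} below apply to the classical Douglas--Rachford method.
\end{example}

\subsection{The size of the sets of approximate solutions}

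All our upper bounds rest on the following estimate.

\begin{theorem}\label{thmVol}
Let $M$ be maximally monotone on a $d$-dimensional space $\X$, let $\xi$ be standard Gaussian, let $R,\sigma>0$ and let $\kappa=R\sqrt d/\sigma$. For $s>0$ put
\[
E_s=\big\{x:\ \dist(\sigma\xi,Mx)\le s,\ \ \|x\|\le R(1+\|\xi\|/\sqrt d)\big\}.
\]
There are random variables $Z$ and $Z_s$, $s>0$, with values in $[0,+\infty]$, such that
\begin{equation}\label{ZZ}
\E Z_s\le C\quad(s>0),\qquad \PP(Z>\beta)\le C/\beta\quad(\beta>0),
\end{equation}
and, for every value of $\xi$,
\begin{equation}\label{vol}
\omega_j(E_s)\le(\kappa s)^j\min\{Z,Z_s\}\qquad(s>0,\ j=1,2).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: bounded domain.} Suppose that $\dom M\subseteq\Ball(0,R)$. Replacing $M$ by $\sigma^{-1}M(\sigma\,\cdot)$, we may assume that $\sigma=1$, so that $\kappa=R\sqrt d$. For $y\in\X$ put
\[
X(y)=J_{\kappa M}(\kappa y),\qquad U(y)=y-X(y)/\kappa\in MX(y).
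\]
Let $\phi_v$ be the centred Gaussian density with covariance $v\,\id$, let $\gamma$ be the law of $\xi$, and let $v_t=1-e^{-2t}$. For $t>0$ define
\[
h_t(\xi)=\int_\X\phi_{v_t}\big(U(y)-e^{-t}\xi\big)\,dy .
\]
The Ornstein--Uhlenbeck operators $\mathcal P_th(\xi)=\int\phi_{v_t}(u-e^{-t}\xi)h(u)\,du$ are positive, preserve constants and leave $\gamma$ invariant. The semigroup identity for their kernels gives $\mathcal P_{t'}h_t=h_{t+t'}$.

We first bound $h_t$ from above in the mean. Since $\|X(y)/\kappa\|\le1/\sqrt d$, we have $\|U(y)\|^2\ge\|y\|^2-2\|y\|/\sqrt d$. By Tonelli's theorem,
\begin{equation}\label{mass}
\E h_t=\int\phi_1(U(y))\,dy\le\E\, e^{\|\xi\|/\sqrt d}\le e\,\E\, e^{\|\xi\|^2/(4d)}=e\Big(1-\frac1{2d}\Big)^{-d/2}\le4 .
\end{equation}
Put
\[
h^*=\liminf_{k\to\infty}\ \sup_{n\ge1}\ \frac1n\sum_{i=1}^nh_{i/k}.
\]
Applying \eqref{hopf} to $\mathcal P_{1/k}$ and $h_{1/k}$, and then Fatou's lemma, we get
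\begin{equation}\label{max}
\PP(h^*>\beta)\le4/\beta .
\end{equation}

Next we bound $h_t$ from below pointwise. Fix $\xi$ and $s$ with
\begin{equation}\label{small}
s\le1/2\quad\text{and}\quad s\|\xi\|\le1,
\end{equation}
and let $t\in[s^2,2s^2]$. Then $s^2\le v_t\le4s^2$. Write $b=e^{-t}\xi$. Given $x\in E_s$, choose $u\in Mx$ with $\|u-\xi\|\le s$. Then $\|u-b\|\le s+t\|\xi\|\le3s$. For any $y$, the vector $p=(X(y)-x)/\kappa$ satisfies $\ip p{U(y)-u}\ge0$ by monotonicity. Hence
\begin{align*}
\|y-b-x/\kappa\|^2&=\|p\|^2+2\ip p{U(y)-u}+2\ip p{u-b}+\|U(y)-b\|^2\\
&\ge\|U(y)-b\|^2-\|u-b\|^2\ \ge\ \|U(y)-b\|^2-9s^2,
\end{align*}
and therefore
\begin{equation}\label{kernel}
\phi_{v_t}(U(y)-b)\ge e^{-9/2}\,\phi_{v_t}(y-b-x/\kappa)\qquad(y\in\X,\ x\in E_s).
\end{equation}
Let $\mathcal U$ be a subspace of dimension $j\in\{1,2\}$, and write $y=b+y'+y''$ with $y'\in\mathcal U$ and $y''\in\mathcal U^\perp$. If $y'\in P_{\mathcal U}E_s/\kappa$, use \eqref{kernel} with a point $x\in E_s$ such that $P_{\mathcal U}x/\kappa=y'$. It shows that the integral of $\phi_{v_t}(U(y)-b)$ over $y''$ is at least $e^{-9/2}(2\pi v_t)^{-j/2}$. Integrating over $y'$ and taking the supremum over $\mathcal U$ gives
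\begin{equation}\label{point}
\frac{\omega_j(E_s)}{(\kappa s)^j}\le C_1h_t(\xi)\quad\text{for all }t\in[s^2,2s^2],\qquad C_1=8\pi e^{9/2}.
\end{equation}
Take $n=\lfloor2s^2k\rfloor$ in the definition of $h^*$. As $k\to\infty$, the proportion of the times $i/k$, $1\le i\le n$, that lie in $[s^2,2s^2]$ tends to $1/2$. So the left side of \eqref{point} is also at most $2C_1h^*(\xi)$.

If \eqref{small} fails, then $1/s\le\max\{2,\|\xi\|\}$. Since $E_s\subseteq\Ball(0,R)$, in this case
\[
\frac{\omega_j(E_s)}{(\kappa s)^j}\le\Big(\frac2{s\sqrt d}\Big)^j\le Y,\qquad\text{where }Y=16+4\|\xi\|^2/d .
\]
Thus $Z_s=Y+C_1h_{s^2}$ and $Z=Y+2C_1h^*$ satisfy \eqref{vol}. They satisfy \eqref{ZZ} by \eqref{mass}, \eqref{max} and $\E Y=20$.

\emph{Step 2: arbitrary domain.} Consider the shells
\[
S_0=\{\|\xi\|\le2\sqrt d\},\qquad S_k=\{2^k\sqrt d<\|\xi\|\le2^{k+1}\sqrt d\}\quad(k\ge1).
\]
On $S_k$ the set $E_s$ lies in the interior of $\Ball(0,2^{k+2}R)$. If $\dom M$ misses this interior, put $Z=Z_s=0$ on $S_k$. Otherwise let $M_k$ be the sum of $M$ and the normal cone of this ball. On $S_k$, every $x\in E_s$ satisfies $\dist(\sigma\xi,M_kx)\le s$.

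Apply Step 1 to $M_k$ with radius $2^{k+2}R$, using the noise level $\sigma$ if $k=0$ and $\sqrt2\sigma$ if $k\ge1$. This yields functions $Z^{(k)}$ and $Z_s^{(k)}$ of the right-hand side of the inclusion. Evaluate them at $\sigma\xi$ and set $Z=4^{k+2}Z^{(k)}$ and $Z_s=4^{k+2}Z_s^{(k)}$ on $S_k$. Then \eqref{vol} holds. For $k\ge1$, the ratio of the Gaussian density of level $\sigma$ to that of level $\sqrt2\sigma$, at a point $\sigma\xi$ with $\xi\in S_k$, is
\[
2^{d/2}e^{-\|\xi\|^2/4}\le e^{-4^k/8}.
\]
Since $\sum_k4^ke^{-4^k/8}<\infty$, summing over the shells proves \eqref{ZZ}.
\end{proof}

The case $j=1$ gives an error bound.

\begin{theorem}\label{thmEB}
Let $M,\xi,R,\sigma,\kappa$ be as in Theorem \ref{thmVol} and let $\delta\in(0,1)$. With probability at least $1-\delta$ the following holds. If $\sigma\xi\in M\bar x$ and $\|\bar x\|\le R$, then $\bar x$ is the only solution of this inclusion and
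\[
\|x-\bar x\|\le\frac{C\kappa}\delta\,\dist(\sigma\xi,Mx)\qquad\text{for all }x\in\Ball(\bar x,R).
\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{thmVol} with $2R$ in place of $R$, so that every point of $\Ball(\bar x,R)$ satisfies the norm constraint in the definition of $E_s$. Put $G=M-\sigma\xi$. Let $0<\rho=\|x-\bar x\|\le R$, let $s>0$ satisfy $\dist(0,Gx)\le s$, and take $t=\rho/(2s)$. By \eqref{res}, $J_{tG}$ maps the segment $[\bar x,x]$ onto a curve in $E_{2s}$ that joins $\bar x$ to a point within distance $\rho/2$ of $x$. Its projection onto $\R(x-\bar x)$ has length at least $\rho/2$. Now \eqref{vol} gives
\begin{equation}\label{EBs}
\|x-\bar x\|\le8\kappa s\min\{Z,Z_{2s}\}\qquad\text{whenever }x\in\Ball(\bar x,R),\ \dist(0,Gx)\le s .
\end{equation}
By \eqref{ZZ}, $Z\le C/\delta$ with probability at least $1-\delta$. Uniqueness follows because the solution set is convex.
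\end{proof}

\begin{remark}
\begin{enumerate}
\item The order $\kappa/\delta$ is optimal. Let $M$ be the normal cone of $[-b,b]^d$, where $b=R/\sqrt d$. With probability at least $c\delta$ some coordinate satisfies $|\xi_i|\le\delta/d$. Setting the $i$th coordinate of $\bar x$ to zero produces the error $b$ and the residual $\sigma|\xi_i|\le b\delta/\kappa$.
\item Several tools in the proof of Theorem \ref{thmVol} are borrowed. Volume estimates through Minty's parametrization of a monotone graph appear in \cite{AA}. When $M$ is the normal cone of a convex body, the integral in \eqref{mass} is a Wills functional; see \cite{Vitale}. The use of the maximal ergodic theorem to avoid dimension-dependent covering arguments goes back to Stein and Str\"omberg \cite{SS}. Dimension-free Lipschitz estimates for Sobolev functions on Gaussian spaces were derived from semigroup maximal functions in \cite{ABT}.
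\end{enumerate}
\end{remark}

\subsection{A first algorithm: the relaxed iteration}

The first scheme is the Krasnosel'ski\u\i--Mann iteration, which underlies all the unmodified splitting methods considered here.

\begin{algorithm}\label{algKM}
Let $\lambda\in(0,1)$ and set
\[
(\forall n\ge0)\qquad x_{n+1}=x_n+\lambda(T_\xi x_n-x_n).
\]
\end{algorithm}

\begin{theorem}\label{thmKM}
For Problem \ref{p2}, consider the sequence generated by Algorithm \ref{algKM} and put $\mu=\lambda(1-\lambda)$.
\begin{enumerate}
\item Let $\delta\in(0,1)$. On $\Omega_R$, outside an event of probability at most $\delta$, the fixed point $\bar x$ is unique and
\[
\|x_n-\bar x\|\le2\exp\Big(-\frac{c\mu\delta}{\kappa^2}\,n\Big)\|x_0-\bar x\|\qquad\text{for all }n\ge0 .
\]
\item For every $\varepsilon\in(0,R]$,
\[
\E\big[N_\varepsilon\mathbf 1_{\Omega_R}\big]\le\frac{C\kappa^2}{\mu}\log\frac{2R}\varepsilon .
\]
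\end{enumerate}
\end{theorem}

\begin{proof}
Translate so that $x^\circ=0$ and apply Theorem \ref{thmVol} to $M=\id-T$ with $2R$ in place of $R$. Fix an outcome in $\Omega_R$ and put $G=\id-T_\xi$. By \eqref{start},
\begin{equation}\label{incl}
\{x\in\Ball(\bar x,R):\ \|Gx\|\le s\}\subseteq E_s .
\end{equation}
In particular, the proof of \eqref{EBs} applies, and $\bar x$ is unique if $Z<\infty$. By \eqref{coco},
\begin{equation}\label{fejer}
\|x_k-\bar x\|^2-\|x_{k+1}-\bar x\|^2\ge2\mu\ip{Gx_k}{x_k-\bar x}\ge\mu\|Gx_k\|^2 .
\end{equation}
Moreover, $\|Gx_k\|$ is nonincreasing, because $\id-\lambda G$ is nonexpansive. The main point is the following deterministic statement.

\medskip\noindent\emph{Claim. Let $0<\rho\le R$, $\|x_k-\bar x\|\le\rho$ and $\|x_{k+n}-\bar x\|\ge\rho/2$, and suppose that $\ell:=\mu n\ge32$. Then for some $j\in\{1,2\}$,}
\begin{equation}\label{claim}
\omega_j(E_s)\ge\rho^j/128\qquad\text{for all }s\ge C_2\,\rho\,\ell^{-1/j},\qquad C_2=1280 .
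\end{equation}

To prove it, relabel, translate and rescale so that $k=0$, $\bar x=0$ and $\rho=1$. Then $1/2\le\|x_i\|\le1$ for $0\le i\le n$. By \eqref{res} and \eqref{incl},
\begin{equation}\label{image}
J_{tG}\big(\Ball(0,1)\big)\subseteq E_{1/t}\cap\Ball(0,1)\qquad(t>0).
\end{equation}
Put $p=\lfloor n/2\rfloor$, $I=\{p,\dots,n-1\}$ and $e=x_p/\|x_p\|$. Summing \eqref{fejer} over the indices $0,\dots,p$ gives
\begin{equation}\label{resid}
\|Gx_i\|\le\sqrt{2/\ell}\le1/4\qquad(i\ge p).
\end{equation}

\emph{Case 1: the orbit drifts.} Suppose that $\ip{x_i}e\ge1/8$ for all $i\in I$. Let $\hat x$, $\hat u$ and $\hat a$ be the averages over $I$ of $x_i$, $Gx_i$ and $\ip{Gx_i}{x_i}$. We have $|I|\ge n/2$ and $\lambda\sum_{i\in I}Gx_i=x_p-x_n$, so $\|\hat u\|\le4/\ell$. By \eqref{fejer}, $\hat a\le1/\ell$. Let $t=\ell/C_2$ and $y=J_{tG}\hat x$. Averaging the inequalities $\ip{Gy-Gx_i}{y-x_i}\ge0$ and using $Gy=(\hat x-y)/t$, we obtain
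\[
\|\hat x-y\|^2\le t\big(\hat a-\ip{\hat u}y\big)\le5t/\ell=1/256 .
\]
Hence $\ip ye\ge1/16$. By \eqref{image}, the curve $J_{tG}([0,\hat x])$ joins $0$ to $y$ inside $E_{1/t}$. This proves \eqref{claim} with $j=1$.

\emph{Case 2: the orbit turns.} Otherwise let $q\in I$ be the first index with $\ip{x_q}e<1/8$. Then $q>p$, and \eqref{resid} gives $|\ip{x_q}e|\le1/8$. So the cosine of the angle between $x_p$ and $x_q$ has modulus at most $1/4$. Let $\mathcal U$ be the plane spanned by these vectors. Both heights of the parallelogram $[0,\frac12]x_p+[0,\frac12]x_q$ are at least $\sqrt{15}/16>1/5$. The triangle with vertices $w_1=0$, $w_2=x_p$, $w_3=x_q$ therefore contains a disc $\Delta\subset\mathcal U$ of radius $1/10$.

Let $t=\sqrt\ell/C_2$. Write $x\in\Delta$ as a convex combination $\sum_i\theta_iw_i$ and put $y=J_{tG}x$. Averaging $\ip{Gy-Gw_i}{y-w_i}\ge0$ with the weights $\theta_i$ and using \eqref{resid}, we obtain
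\[
\|x-y\|^2\le t\sum_i\theta_i\|Gw_i\|\,\|y-w_i\|\le2t\sqrt{2/\ell}\le1/400 .
\]
Let $b$ belong to the disc of radius $1/20$ concentric with $\Delta$. The continuous map $x\mapsto b+P_{\mathcal U}(x-J_{tG}x)$ sends $\Delta$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $P_{\mathcal U}J_{tG}x=b$. By \eqref{image}, $P_{\mathcal U}E_{1/t}$ has area at least $\pi/400>1/128$. This proves \eqref{claim} with $j=2$ and completes the proof of the claim.

\medskip
(i) In the situation of the claim, combine \eqref{claim} and \eqref{vol} at $s=C_2\rho\ell^{-1/j}$. As $\kappa\ge1$, this gives $\ell\le C\kappa^2Z$. Consequently, any $n>\mu^{-1}\max\{32,C\kappa^2Z\}$ consecutive steps at least halve the distance to $\bar x$. Since $Z\le C/\delta$ with probability at least $1-\delta$, assertion (i) follows.

(ii) If $n<N_\varepsilon$, then $\varepsilon<\|Gx_n\|\le2\|x_n-\bar x\|$. With $\rho_i=2^{-i}R$, the indices $n<N_\varepsilon$ are thus partitioned into the intervals
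\[
I_i=\{n<N_\varepsilon:\ \rho_i/2<\|x_n-\bar x\|\le\rho_i\},\qquad0\le i\le\log_2(2R/\varepsilon).
\]
Put $\ell_i=\mu(|I_i|-1)$. By \eqref{fejer}, $\ell_i\le\rho_i^2/\varepsilon^2$. The intervals with $\ell_i<32$ together contain at most $C\mu^{-1}\log(2R/\varepsilon)$ indices.

Every other interval satisfies $|I_i|\le2\ell_i/\mu$. Label it by the pair $(j,s)$, where $j$ is given by the claim and $s$ is the number of the form $2^kR$, $k\in\mathbb Z$, with
\[
C_2\rho_i\ell_i^{-1/j}\le s<2C_2\rho_i\ell_i^{-1/j}.
\]
Then $\varepsilon^2/R\le s\le2C_2R$. So $s$ belongs to a deterministic set $\mathcal S$ with at most $C\log(2R/\varepsilon)$ elements. Fix a label $(j,s)$ that occurs, and let $i_0$ be the smallest index carrying it. The numbers $\rho_i$ decrease geometrically, so \eqref{claim} and \eqref{vol} give
\[
\sum_{i\text{ with label }(j,s)}\ell_i\le\sum_{i\ge i_0}\Big(\frac{2C_2\rho_i}s\Big)^j\le C\,\frac{\rho_{i_0}^j}{s^j}\le C\,\frac{\omega_j(E_s)}{s^j}\le C\kappa^2Z_s .
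\]
Hence, on $\Omega_R$,
\[
\mu N_\varepsilon\le C\log\frac{2R}\varepsilon+C\kappa^2\sum_{s\in\mathcal S}Z_s .
\]
Taking expectations and using \eqref{ZZ} proves (ii).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The expectation bound has to be stated for the residual. Let $d=1$, $T=P_{[-1,1]}$ and $x_0=0$. For small $|\xi|$, about $1/(\lambda\sigma|\xi|)$ steps are needed to come close to the fixed point, and this has infinite mean.
\item Theorem \ref{thmKM} also gives tolerance to nonsummable errors. On the event in (i), the proof shows that $N=\lceil C\kappa^2/(\mu\delta)\rceil$ exact steps halve the distance to $\bar x$ from \emph{every} point of $\Ball(\bar x,R)$. Suppose each step is computed with an error of norm at most $\eta\le R/(2N)$. Nonexpansiveness and induction give $\|x_{(k+1)N}-\bar x\|\le\frac12\|x_{kN}-\bar x\|+N\eta\le R$. Therefore $\limsup_n\|x_n-\bar x\|\le3N\eta$.
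\item The averaging of monotonicity inequalities in the claim is a classical device; compare the transportation formula of \cite{BSS}.
\end{enumerate}
\end{remark}

\subsection{A second algorithm: anchoring with restarts}

The second scheme is Halpern's iteration, restarted whenever the residual has been halved. Schemes of this kind are used for linear programming in \cite{LY}. It requires no knowledge of $R$ or $\sigma$.

\begin{algorithm}\label{algH}
Put $y_0=x_0$. An \emph{epoch} with anchor $y_0$ computes
\[
y_{k+1}=\frac1{k+2}\,y_0+\frac{k+1}{k+2}\,T_\xi y_k,\qquad k=0,1,\dots,
\]
until $\|y_k-T_\xi y_k\|\le\frac12\|y_0-T_\xi y_0\|$. Its last point is the anchor of the next epoch. The algorithm stops if an anchor is a fixed point. By $(x_n)$ we denote the sequence of all points computed.
\end{algorithm}

\begin{theorem}\label{thmH}
For Problem \ref{p2}, consider the sequence generated by Algorithm \ref{algH}.
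\begin{enumerate}
\item Let $\delta\in(0,1)$. On $\Omega_R$, outside an event of probability at most $\delta$, every epoch has at most $C\kappa/\delta$ steps.
\item For every $\varepsilon\in(0,R]$ we have $\E[N_\varepsilon\mathbf 1_{\Omega_R}]\le C\kappa\log(2R/\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$, $Z$ and $Z_s$ be as in the proof of Theorem \ref{thmKM}. By induction, all iterates lie in $\Ball(\bar x,R)$. Lieder \cite{Lieder} proved that the above recursion, for any nonexpansive map with a fixed point $\bar x$, satisfies $\|Gy_k\|\le2\|y_0-\bar x\|/(k+1)$. An epoch whose anchor has residual $\eta=\|Gy_0\|>0$ therefore has at most $4\|y_0-\bar x\|/\eta$ steps. Let $s\in[\eta,2\eta)$ be of the form $2^kR$. By \eqref{EBs}, the epoch has at most $64\kappa\min\{Z,Z_{2s}\}$ steps. This proves (i).

The epochs that begin before time $N_\varepsilon$ have $\varepsilon<s\le2R$, and different epochs have different values of $s$. Summing $\E Z_{2s}\le C$ over these values proves (ii).
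\end{proof}

\subsection{The primal-dual algorithms}

We return to Problem \ref{p1}. Let $\g=\g_1\times\dots\times\g_m$ and $Lx=(L_1x,\dots,L_mx)$, and let $\tau,\tau_1,\dots,\tau_m>0$ be step sizes. Put $\vartheta=\tau\sum_i\tau_i\|L_i\|^2$. Each of the following methods is Algorithm \ref{algKM} for a map $\f T$ that is nonexpansive in the norm $\|\f x\|_{\f V}=\ip{\f x}{\f V\f x}^{1/2}$ of a positive definite operator $\f V$. The relaxation parameter of \cite{BH} is $2\lambda$. The explicit, fully decomposed iterations are given in the cited papers.

\begin{enumerate}[label=(\alph*)]
\item \emph{The first method of \cite{BH}}, for $\vartheta<4$. On $\h\times\g$ let
\begin{gather*}
\f M(x,v)=\big(Ax-z,\ (B_i^{-1}v_i+r_i)_i\big),\qquad \f Q(x,v)=\big(0,\ (D_i^{-1}(v_i+q_i))_i\big),\\
\f S(x,v)=(L^*v,-Lx),\qquad \f V(x,v)=\big(x/\tau-\tfrac12L^*v,\ (v_i/\tau_i-\tfrac12L_ix)_i\big).
\end{gather*}
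Then $\f T=\Rf_{\f A}\Rf_{\f B}$, where $\f A=\f V^{-1}(\frac12\f S+\f Q)$ and $\f B=\f V^{-1}(\frac12\f S+\f M)$. The approximations to $(\bar x,\bar v)$ are the points $J_{\f B}\f x_n$.
\item \emph{The second method of \cite{BH}}, for $0<\vartheta<1/4$. On $\h\times\g\times\g$ let
\begin{align*}
\f F(x,y,v)&=\big(Ax+L^*v-z,\ (D_iy_i-v_i-q_i)_i,\ (B_i^{-1}v_i-L_ix+y_i+r_i)_i\big),\\
\f V(x,y,v)&=\big(x/\tau-L^*v,\ (\tau_iy_i/\vartheta+v_i)_i,\ (v_i/\tau_i-L_ix+y_i)_i\big).
\end{align*}
Then $\f T=\Rf_{\f V^{-1}\f F}$.
\item \emph{The Chambolle--Pock method} \cite{CP}, in the form given in \cite{HY}, for $\vartheta<1$ and without parallel sums. Again $\f T=\Rf_{\f V^{-1}\f F}$, where $\f F$ and $\f V$ are obtained from (b) by setting $y=0$ and deleting the middle component.
\end{enumerate}
Fix $\Lambda\ge\max\{1,\|L\|\}$ such that $\Lambda^{-1}\id\preceq\f V\preceq\Lambda\,\id$. It can be chosen in terms of the step sizes and the norms $\|L_i\|$ alone.

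\begin{theorem}\label{thmPD}
In Problem \ref{p1}, let $\f T$ be one of the maps (a), (b), (c), acting on a space of dimension $d$. Let $R\ge\sigma\sqrt d$, and let $\Omega_R$ be the event that \eqref{KT} has a solution of norm at most $R$. Apply Algorithm \ref{algKM} or Algorithm \ref{algH} to $\f T$ in the norm $\|\cdot\|_{\f V}$, starting from $\f x_0=0$. Then the conclusions of Theorem \ref{thmKM} and Theorem \ref{thmH}, respectively, hold with $\kappa=R\sqrt d/\sigma$ and with constants that depend only on $\Lambda$.
\end{theorem}

\begin{proof}
Both algorithms commute with translations of the variable. We show that, after a translation and conditionally on a part of the randomness, $\f T$ is an instance of Problem \ref{p2} in the $\f V$-norm.

A standard Gaussian vector $\xi$ for the $\f V$-norm has covariance $\f V^{-1}$ with respect to the original inner product. So, on an enlarged probability space, a Gaussian vector whose covariance dominates $\sigma_0^2\f V^{-1}$ can be written as $\eta+\sigma_0\xi$ with $\eta$ independent of $\xi$. A subscript $0$ on an operator means that $z,r_i,q_i$ are replaced by their means.

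\emph{Cases (b) and (c).} We have $\f F=\f F_0-\f g$, where $\f g$ is centred Gaussian with covariance $\sigma^2\id$. Put $\f b=\f V^{-1}\f g$. By \eqref{shift}, in the variable $\f y=\f x+\f b$ the map $\f T$ becomes
\[
\f y\mapsto\Rf_{\f V^{-1}\f F_0}\f y+2\f b,
\]
and the starting point is $\f y_0=\f b$. The covariance of $\f b$ is $\sigma^2\f V^{-2}\succeq\sigma_0^2\f V^{-1}$ with $\sigma_0^2=\sigma^2/\Lambda$. Write $\f b=\eta+\sigma_0\xi$ and condition on $\eta$. The fixed points of $\f T$ are the zeros of $\f F$, that is, the solutions of \eqref{KT}.

\emph{Case (a).} We have $\f M=\f M_0-\f g$. Since $\f Q_0$ does not depend on its first argument, $\f Q=\f Q_0(\cdot+\f a)$ with $\f a=(p,q-\E q)$ for any $p\in\h$. Choose for $p$ an independent centred Gaussian vector with covariance $\sigma^2\id$. Then $\f g$ and $\f a$ are independent, both have covariance $\sigma^2\id$, and
\[
\f B=\f B_0-\f V^{-1}\f g,\qquad\f A=\f A_0(\cdot+\f a)-\tfrac12\f V^{-1}\f S\f a .
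\]
Put $\f W=\f V+\frac12\f S$ and $\alpha=\f V^{-1}(\f g+\f W\f a)$. By \eqref{shift}, in the variable $\f y=\f x+\f V^{-1}\f g$ the map $\f T$ becomes
\[
\f y\mapsto\Rf_{\f A_0}(\Rf_{\f B_0}\f y+\alpha)+\alpha-2\f a,
\]
and the starting point is $\f y_0=\alpha-\f V^{-1}\f W\f a$. Given $\alpha$, the vector $\f a$ is Gaussian with covariance
\[
\sigma^2(\id+\f W^*\f W)^{-1}\succeq\sigma_0^2\f V^{-1},\qquad\sigma_0^2=\frac{\sigma^2}{\Lambda(1+4\Lambda^2)}.
\]
Write $-\f a=\eta+\sigma_0\xi$ with $\xi$ independent of $(\alpha,\eta)$, and condition on $(\alpha,\eta)$. If $(\bar x,\bar y,\bar v)$ solves \eqref{KT}, put $\f p=(\bar x,\bar v)$ and $\f u=\f V^{-1}(\frac12\f S\f p+(0,\bar y))$. Then $\f u\in\f A\f p$ and $-\f u\in\f B\f p$. So $\f p-\f u$ is a fixed point of $\f T$, and $J_{\f B}(\f p-\f u)=\f p$.

In all cases we have obtained Problem \ref{p2} with noise level $2\sigma_0$, where $\sigma_0/\sigma$ depends only on $\Lambda$. Let $R'=C_\Lambda R$ with $C_\Lambda$ large enough. Since $R\ge\sigma\sqrt d$, the starting point satisfies \eqref{start} with radius $R'$. On $\Omega_R$ there is a fixed point within $\f V$-distance $R'$ of it. It remains to apply Theorems \ref{thmKM} and \ref{thmH} and to integrate over the conditioning variables.
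\end{proof}

\begin{remark}
\begin{enumerate}
\item In case (a), the points $J_{\f B}\f x_n$ converge at least as fast as $\f x_n$, since $J_{\f B}$ is nonexpansive in the $\f V$-norm.
\item In general one cannot leave part of the data unperturbed. If the problem contains a decoupled scalar equation $t^3=0$ whose right-hand side is kept fixed, the convergence is sublinear.
\end{enumerate}
\end{remark}

\section{Application to convex minimization problems}\label{secMin}

For $A=\partial f$, $B_i=\partial g_i$ and $D_i=\partial l_i$, a solution of \eqref{KT} yields a minimizer of
\[
f(x)+\sum_{i=1}^m\ \inf_{y_i}\big\{g_i(L_ix-r_i-y_i)+l_i(y_i)-\ip{q_i}{y_i}\big\}-\ip zx
\]
and an optimal solution of its dual. Theorem \ref{thmPD} applies to this problem as it stands. We write out the most common special case, in which all constants are absolute.

\begin{problem}\label{p3}
Let $f\in\Gamma(\h)$ and $g\in\Gamma(\g)$, and let $L:\h\to\g$ be linear, normalized so that $\|L\|\le1$. Let $(z,r)$ be Gaussian with arbitrary mean and covariance $\sigma^2\id$, and put $d=\dim\h+\dim\g$. Consider
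\[
(P)\quad\inf_x\ \{f(x)+g(Lx-r)-\ip zx\},\qquad(D)\quad\sup_v\ \{-f^*(z-L^*v)-g^*(v)-\ip rv\}.
\]
A \emph{primal-dual solution} is a zero of
\[
\f F(x,v)=\big(\partial f(x)+L^*v-z,\ \partial g^*(v)-Lx+r\big).
\]
An \emph{$\varepsilon$-solution} is a pair with $\dist(0,\f F(x,v))\le\varepsilon$. It solves $(P)$ and $(D)$ exactly for some data within distance $\varepsilon$ of $(z,r)$.
\end{problem}

\begin{algorithm}\label{algCP}
Let $(x_0,v_0)=(0,0)$ and set
\[
(\forall n\ge0)\quad\left\lfloor\begin{array}{l}
x_{n+1}=\Prox_{f/2}\big(x_n-\tfrac12(L^*v_n-z)\big)\\[2pt]
v_{n+1}=\Prox_{g^*/2}\big(v_n+\tfrac12(L(2x_{n+1}-x_n)-r)\big).
\end{array}\right.
\]
\end{algorithm}

\begin{theorem}\label{thmMin}
In Problem \ref{p3}, let $R\ge\sigma\sqrt d$, $\delta\in(0,1)$ and $\varepsilon\in(0,R]$. Let $\Omega_R$ be the event that there is a primal-dual solution $(\bar x,\bar v)$ of norm at most $R$.
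\begin{enumerate}
\item On $\Omega_R$, outside an event of probability at most $\delta$, this solution is unique and Algorithm \ref{algCP} satisfies
\[
\|(x_n,v_n)-(\bar x,\bar v)\|\le4R\exp\Big(-\frac{c\,\delta\,\sigma^2}{dR^2}\,n\Big)\qquad\text{for all }n\ge0 .
\]
\item The number $N$ of steps that Algorithm \ref{algCP} takes to reach an $\varepsilon$-solution satisfies
\[
\E[N\mathbf 1_{\Omega_R}]\le C\,\frac{dR^2}{\sigma^2}\log\frac{2R}\varepsilon .
\]
\item Let $\f J$ denote one step of Algorithm \ref{algCP}. Algorithm \ref{algH}, applied to $2\f J-\id$ as in Theorem \ref{thmPD}, yields an $\varepsilon$-solution after $N'$ evaluations of $\f J$, where
\[
\E[N'\mathbf 1_{\Omega_R}]\le C\,\frac{\sqrt d\,R}{\sigma}\log\frac{2R}\varepsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\f V(x,v)=(2x-L^*v,2v-Lx)$, so that $\id\preceq\f V\preceq3\,\id$. The optimality conditions of the two proximal steps say that $\f V(\f x-\f J\f x)\in\f F(\f J\f x)$. Hence $\f J=J_{\f V^{-1}\f F}$. We are thus in case (c) of Theorem \ref{thmPD}, with $\f T=2\f J-\id$, $\lambda=1/2$ and $\Lambda=3$. Finally, $\|\f V(\f x-\f J\f x)\|\le\|\f x-\f T\f x\|_{\f V}$, so $\f J\f x$ is an $\varepsilon$-solution whenever the residual at $\f x$ is at most $\varepsilon$.
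\end{proof}

\begin{remark}
For $f=\iota_K$ and $g=\iota_{\{0\}}$, where $K$ is any closed convex cone, $(P)$ is the conic program $\min\{-\ip zx:\ Lx=r,\ x\in K\}$. So Theorem \ref{thmMin} covers linear, second-order cone and semidefinite programs in which only the cost vector and the right-hand side are perturbed. In contrast to \cite{AS,Xiong}, the matrix is arbitrary, the cone need not be polyhedral, and the bounds hold in expectation. In contrast to \cite{AHLL,LY}, no sharpness or Hoffman constant appears.
\end{remark}

\section{Examples}\label{secEx}

\subsection{Linear programs that attain the bounds}

Let $d=2k$, $R\ge\sigma\sqrt d$, $b=R/\sqrt d$ and $\kappa=R\sqrt d/\sigma$. Choose $\theta\in(0,1/6]$ such that $a=2\theta/\kappa$ is transcendental; this excludes only countably many $\theta$. In Problem \ref{p3} take $\h=\g=\R^k$, let $(z,r)$ have mean zero, and put
\begin{equation}\label{LP}
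f=\iota_{[-b,b]^k},\qquad g=b\|\cdot\|_1,\qquad L=a\mathbf 1\mathbf 1^{\mathsf T},
\end{equation}
where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. Then $\|L\|=\theta\sigma/b\le1$, and $(P)$ is a box-constrained $\ell_1$ fitting problem. Since $\dom\f F=[-b,b]^d\subseteq\Ball(0,R)$, the event $\Omega_R$ always occurs.

\begin{theorem}\label{thmLow}
For the data \eqref{LP}, with probability at least $c\theta^2$, Algorithm \ref{algCP} satisfies
\begin{equation}\label{rate}
\lim_{n\to\infty}\|(x_n,v_n)-(\bar x,\bar v)\|^{1/n}=\sqrt{1-\theta^2/\kappa^2}.
\end{equation}
Moreover, the number $N$ of steps that it takes to reach an $\varepsilon$-solution satisfies
\[
\liminf_{\varepsilon\to0}\frac{\E N}{\log(1/\varepsilon)}\ge c\,\frac{dR^2}{\sigma^2}.
\]
\end{theorem}

\begin{proof}
By scaling we may assume that $\sigma=1$; then $ab=\theta/k$. Superscripts denote coordinates. By Theorem \ref{thmMin}(i), almost surely the primal-dual solution is unique and the iterates converge to it.

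Fix indices $i,j$ and signs $e=(e^l)_{l\ne i}$, $\tilde e=(\tilde e^l)_{l\ne j}$, with sums $\Sigma$ and $\tilde\Sigma$. Let $\mathcal E(i,j,e,\tilde e)$ be the event
\begin{gather*}
|z^i-ab\tilde\Sigma|<ab,\qquad|r^j-ab\Sigma|<ab,\\
e^l(z^l-z^i)>0\quad(l\ne i),\qquad\tilde e^l(r^j-r^l)>0\quad(l\ne j).
\end{gather*}
On this event the solution is
\begin{equation}\label{sol}
\bar x^l=be^l\ \ (l\ne i),\qquad\bar v^l=b\tilde e^l\ \ (l\ne j),\qquad\bar x^i=r^j/a-b\Sigma,\qquad\bar v^j=z^i/a-b\tilde\Sigma .
\end{equation}
Indeed, $L^*\bar v=z^i\mathbf 1$ and $L\bar x=r^j\mathbf 1$, so $z-L^*\bar v$ and $L\bar x-r$ are normal to the box at $\bar x$ and $\bar v$, respectively. Exactly the coordinates $\bar x^i$ and $\bar v^j$ lie in $(-b,b)$. By uniqueness, the events $\mathcal E(i,j,e,\tilde e)$ are disjoint up to null sets.

We estimate the probability of their union $\mathcal E$. Consider only sign vectors with $|\Sigma|,|\tilde\Sigma|\le2\sqrt k$. By Chebyshev's inequality there are at least $\frac9{16}4^{k-1}$ such pairs. For these, the first two conditions confine $z^i$ and $r^j$ to intervals of length $2\theta/k$ on which $|z^i|,|r^j|\le3\theta/\sqrt k\le1/(2\sqrt k)$. Put $u=2\Phi(z^i)-1$, where $\Phi$ is the standard normal distribution function, so that $|u|\le|z^i|$. Given $z^i$, the sign conditions on $z$ hold with probability
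\[
2^{-(k-1)}\prod_{l\ne i}(1-e^lu)\ge2^{-(k-1)}\exp\big(-|u\Sigma|-ku^2\big)\ge2^{-(k-1)}\exp(-5/4).
\]
The same bound holds for $r$. So each event under consideration has probability at least $c(\theta/k)^24^{-(k-1)}$. Summing over the signs and over the $k^2$ pairs $(i,j)$ gives $\PP(\mathcal E)\ge c\theta^2$.

Both proximal maps in Algorithm \ref{algCP} clip the coordinates to $[-b,b]$. On $\mathcal E(i,j,e,\tilde e)$, the arguments of the clipping converge to points strictly outside $[-b,b]$ for all coordinates except $x^i$ and $v^j$. For these two they converge to points strictly inside. From some step on, therefore, all other coordinates are equal to their limits, and each step multiplies the error $(x_n^i-\bar x^i,v_n^j-\bar v^j)$ by
\[
\begin{pmatrix}1&-a/2\\a/2&1-a^2/2\end{pmatrix}.
\]
This matrix has two nonreal eigenvalues of modulus $\sqrt{1-a^2/4}=\sqrt{1-\theta^2/\kappa^2}$. So \eqref{rate} holds unless the solution is reached in finitely many steps.

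This exception has probability zero. Fix $n$ and the pattern of clippings in the first $n$ steps. Then $v_n^j$ is an affine function of $(z,r)$ in which the coefficient of $z^i$ is a polynomial in $a$ with rational coefficients. By \eqref{sol}, the corresponding coefficient in $\bar v^j$ is $1/a$. As $a$ is transcendental, the two differ, and the equality $v_n^j=\bar v^j$ confines $(z,r)$ to a hyperplane. There are countably many such hyperplanes.

Thus \eqref{rate} holds almost surely on $\mathcal E$. For large $n$, the distance $\dist(0,\f F(x_n,v_n))$ equals $a$ times the norm of the error. Hence, almost surely on $\mathcal E$,
\[
\lim_{\varepsilon\to0}\frac N{\log(1/\varepsilon)}=\frac2{|\log(1-\theta^2/\kappa^2)|}\ge\frac{\kappa^2}{\theta^2}.
\]
Fatou's lemma and $\PP(\mathcal E)\ge c\theta^2$ finish the proof.
\end{proof}

For small $\delta$, take $\theta^2$ to be a suitable constant multiple of $\delta$. Then \eqref{rate} shows that the exponent in Theorem \ref{thmMin}(i) is optimal simultaneously in $d$, $R/\sigma$ and $\delta$. The second assertion shows that the factor $dR^2/\sigma^2$ in Theorem \ref{thmMin}(ii) is optimal. Since Theorem \ref{thmMin} was deduced from Theorem \ref{thmKM}, the latter is optimal as well. We make no such claim for the restarted method.

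\subsection{Location and image deblurring problems}

Finally, we consider the two test problems of \cite{BH}. The generalized Heron problem asks for a point of a convex set $K$ that minimizes the sum of the distances to convex sets $K_1,\dots,K_m$. It corresponds to $f=\iota_K$, $g_i=\|\cdot\|$, $l_i=\iota_{K_i}$ and $L_i=\id$. The vectors $r_i$ translate the sets $K_i$, while $z$ and $q_i$ add linear costs. If all the sets are compact, then the operator $\f F$ in (b) has the bounded domain $K\times\prod_iK_i\times\Ball(0,1)^m$. In the deblurring problem there are no parallel sums, $f$ is the indicator function of a box, and the data, wavelet and total variation terms are given by Lipschitz continuous functions $g_i$. Again $\dom\f F$ is bounded.

In both cases \eqref{KT} is solvable for all data, and $\Omega_R$ is the sure event as soon as $\Ball(0,R)$ contains $\dom\f F$. For any such $R\ge\sigma\sqrt d$, Theorem \ref{thmPD} bounds the unconditional expected number of iterations of both methods of \cite{BH} on the perturbed problems by a multiple of $dR^2\sigma^{-2}\log(2R/\varepsilon)$. The multiple depends only on $\Lambda$ and $\lambda$. It does not depend on the shape of the sets or on the conditioning of the blur operator.

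\end{document}
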